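\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Ser}{\mathfrak{S}}
\newcommand{\Int}{\mathfrak{J}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{Notations}[theorem]{Notations}
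\numberwithin{equation}{section}

\begin{document}

\title[Campana points on moduli of points on the line]{Campana points of bounded height on moduli spaces of points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count Campana points of bounded log anticanonical height, over any number field, on smooth GIT quotients of $(\PP^1)^n$ by $\PGL_2$. The boundary consists of divisors along which disjoint pairs of points collide, with arbitrary multiplicities. The asymptotic formula, including its leading constant, is the one conjectured by Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado. It covers the split quintic del Pezzo surface with one line or two intersecting lines as boundary. We also count Darmon points and weak Campana points, and prove the conjecture of Darda and Yasuda on Fano stacks for the corresponding root stacks.
\end{abstract}

\maketitle
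\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT}, with the constant of Peyre \cite{Pe1}, predicts the number of rational points of bounded height on a Fano variety $X$. Given a divisor $\Delta=\sum_j(1-1/m_j)D_j$, one may keep only the \emph{Campana points}. These are the rational points whose intersection multiplicity with each $D_j$ is either $0$ or at least $m_j$, at every prime outside a fixed finite set. In \cite[Conjecture 1.1]{PSTV}, Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado extended Manin's prediction to Campana points on \emph{Fano orbifolds}, that is, when $-(K_X+\Delta)$ is ample. Darda and Yasuda \cite[\S5]{DY1} proposed a conjecture for Fano stacks, which applies to the root stack of $(X,\Delta)$. Moerman \cite{Mo1} considered general conditions on the multiplicities.

The evidence comes mainly from two sources. The first is equivariant compactifications, such as those of vector groups \cite{PSTV}, wonderful compactifications \cite{CLTT}, toric varieties \cite{PS,SS,Mo2} and toric stacks \cite{DY2,Bo}. The second is the circle method, as in \cite{VV,BY}.

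The split quintic del Pezzo surface is a natural test case outside both classes: it has dimension two and a finite automorphism group. Its rational points were counted by de la Bret\`eche \cite{dlB} over $\Q$ (see also \cite{Br}), and by Bernert and Derenthal \cite{BD1} over number fields. Bernert, Derenthal and Wilsch \cite{BDW} obtained equidistribution, and integral points on the complement of one line were counted in \cite{BD2}. We know of no earlier asymptotic formula for its Campana points. We prove the following.

\begin{theorem}\label{thm:A}
Let $X$ be the split smooth quintic del Pezzo surface over a number field. Let $\Delta$ be supported on one line or on two intersecting lines, with arbitrary integer multiplicities $m_j\geq2$. Fix any good integral model and any adelic metric on $-(K_X+\Delta)$. The number of Campana points of height at most $B$ outside the ten lines is
\[
(c+o(1))\,B(\log B)^4,
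\]
where $c$ is the constant predicted in \cite{PSTV}.
\end{theorem}

These are exactly the non-empty sets of lines that give a Fano orbifold for every choice of multiplicities (Example~\ref{ex:fano}).

The surface parametrizes five points on $\PP^1$, and the result extends to every dimension. Let $n\geq5$ and give the indices $1,\dots,n$ positive integer weights. Call a set of indices \emph{light} if it has less than half of the total weight. We assume throughout that no set has exactly half of the weight and that every pair is light. Let $X$ be the corresponding GIT quotient of $(\PP^1)^n$ by $\PGL_2$, and $X^\circ$ the locus where the $n$ points are distinct. Fix $k\geq0$ with $2k<n$ and integers $m_1,\dots,m_k\geq2$. Let $D_j$ be the divisor where the points $2j-1$ and $2j$ coincide, and put
\[
\Delta=\sum_{j=1}^k\Bigl(1-\frac1{m_j}\Bigr)D_j,\qquad L=-(K_X+\Delta).
\]

\begin{theorem}\label{thm:B}
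Over any number field, for any good integral model of $(X,\Delta)$ and any adelic metric on $L$, the number of Campana points of $X^\circ$ of height at most $B$ is
\[
(c+o(1))\,B(\log B)^{n-1},
\]
where $c$ is given by the formula of \cite{PSTV}. The constant is positive if $X\setminus\Delta$ has local Campana points everywhere. Any finite collection of such local points, at distinct places, can then be approximated by a global Campana point.
\end{theorem}

For stacks, the height depends on a \emph{raising function} $c$ on the set of sectors. Following \cite{DY1}, $c$ is \emph{adequate} if $\age+c\geq1$ on every twisted sector, and $j_c$ is the number of twisted sectors where equality holds.

\begin{theorem}\label{thm:C}
Suppose that $L$ is ample. Let $\mathcal X$ be the stack obtained from $X$ by taking an $m_j$-th root of each $D_j$, and let $c$ be an adequate raising function. For any height attached to $(\omega_{\mathcal X}^{-1},c)$, the number of rational points of $\mathcal X$ above $X^\circ$ of height at most $B$ is asymptotic to $CB(\log B)^{n+j_c-1}$, with an explicit constant $C>0$.
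\end{theorem}

This is the conjecture of \cite[\S5]{DY1} for $\mathcal X$. All three statements are cases of Theorem~\ref{thm:main}, which also counts Darmon points and weak Campana points. We treat only the class $L$, and we give no explicit error term. Boundaries in which two pairs share an index are not covered.

For the proof, we represent a point by a $2\times n$ matrix. We fix all of its heights, in the sense of Peyre \cite{Pe2}, and we also fix the exact values of the $k$ minors defining the boundary. We then average over $\SL_2$, in the manner of Siegel and of Bhargava \cite{Bh}, and choose the columns in order of increasing size. Adding a column is a fibration in conics, and for $n=5$ these are the fibrations used in \cite{dlB,Br}.

The main observation is that the two columns in a boundary minor have very different sizes, except on a negligible part of the cone of heights. The larger column therefore runs through a long arithmetic progression. This gives an asymptotic formula for each individual value of the boundary minors, so the sparseness of the allowed values does no harm. The sum over these values introduces one extra variable for each multiplicity of minimal cost. Such variables appear in the orbifold N\'eron--Severi space of \cite{DY1}, in Bongiorno's multi-height count on toric stacks \cite{Bo}, and in \cite{Mo1}.

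\subsection{Terminology}

Let $K$ be a number field, $\A$ its ring of ad\`eles and $|\cdot|$ the id\`ele norm. For a prime $\p$ we write $\OO_\p$ for the completed local ring and $q=q_\p$ for the norm. Additive Haar measures are normalized by $\vol(\OO_\p)=1$ and $\vol(\A/K)=1$. Put $\lambda_\p=1-1/q$, and $\lambda_v=1$ for $v$ infinite. Let $\rho$ be the residue of $\zeta_K$ at $1$. We use two classical facts, for which see \cite{We}.
\begin{enumerate}
\item[(F1)] The map $\log|\cdot|:\A^\times/K^\times\to\R$ is proper. It sends the measure $d^\times t=\rho^{-1}\prod_v\lambda_v^{-1}dt_v/|t_v|_v$ to Lebesgue measure.
\item[(F2)] The Tamagawa measure $dh$ on $[\SL_2]=\SL_2(\A)/\SL_2(K)$ has mass $1$. For every Borel function $f\geq0$ on $\A^2$,
\[
\int_{[\SL_2]}\sum_{x\in K^2\setminus0}f(hx)\,dh=\int_{\A^2}f .
\]
\end{enumerate}
The letter $S$ denotes a finite set of places containing the infinite ones. We write $K_S$, $|\cdot|_S$ and $\lambda_S$ for products over $S$, and $\OO^S=\prod_{\p\notin S}\OO_\p$. The set $\N$ contains $0$.

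\subsection{Outline of the article}

Section~\ref{s:geom} describes the geometry of $X$. Section~\ref{s:heights} defines the heights and the constant, and states the general theorem. Section~\ref{s:gn} contains three lemmas on adelic lattices, which are used in Section~\ref{s:minors} to count matrices with prescribed minors. In Section~\ref{s:sum} we sum over the minors and the heights.

\section{Moduli of points on the line}\label{s:geom}

\subsection{The quotient presentation}

Let $M$ be the affine space over $\Z$ of $2\times n$ matrices $x=(x_1,\dots,x_n)$, and put $p_{il}(x)=\det(x_i,x_l)$. The formula $(g,t)x=(t_igx_i)_i$ defines a faithful action of
\[
G=(\GL_2\times\Gm^n)/\Gm\simeq\GL_2\times\Gm^{n-1}.
\]
Let $U\subset M$ be the open subscheme where all columns are non-zero and every set of mutually proportional columns is light. Then $X=U/G$ is smooth and projective over $\Z$, of relative dimension $n-3$ (see \cite[Chapter 3]{MFK} and \cite[\S8]{Ha}).

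A point of $U$ has three pairwise non-proportional columns. Normalizing them shows that $U\to X$ is a Zariski-locally trivial $G$-torsor. Hence $X(R)=U(R)/G(R)$ for every local ring $R$. Since $X$ is proper, each $G(K_\p)$-orbit in $U(K_\p)$ meets $U(\OO_\p)$ in exactly one $G(\OO_\p)$-orbit. Since pairs are light, over any field we have:
\begin{equation}\label{eq:unstable}
\text{a matrix outside $U$ has a zero column or three proportional columns.}
\end{equation}

The characters of $G$ are
\[
\chi_w(g,t)=(\det g)^{\frac12\sum_i w_i}\prod_it_i^{w_i},\qquad w\in P:=\Bigl\{w\in\Z^n:\sum_i w_i\text{ even}\Bigr\}.
\]
The minor $p_{il}$ has weight $e_{il}$, the indicator vector of $\{i,l\}$.

\begin{prop}
We have $\Pic X=P$ and $-K_X=(2,\dots,2)$. The dual of the effective cone is
\[
\Gamma=\{y\in\R^n:y_i+y_l\geq0\text{ for all }i\neq l\}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:unstable}, $M\setminus U$ has codimension at least $2$. So line bundles on $X$ correspond to characters of $G$, and their sections to semi-invariant polynomials on $M$. These are the homogeneous $\SL_2$-invariants, which are generated by the $p_{il}$. The determinant of the action of $G$ on $M$ is $\chi_{(2,\dots,2)}$, and that of its adjoint action is trivial.
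\end{proof}

\subsection{The boundary}

\begin{Notations}
We abbreviate $p_j=p_{2j-1,2j}$ and $e_j=e_{2j-1,2j}$ for $1\leq j\leq k$, and call the indices $2j-1$ and $2j$ \emph{partners}. We put
\[
\omega=-K_X-\sum_je_j,\qquad\text{so that}\qquad L=\omega+\sum_j\frac{e_j}{m_j}.
\]
\end{Notations}

The map $(p_1,\dots,p_k)$ is smooth on $U$, because the columns are non-zero. So $\sum D_j$ has strict normal crossings. All intersections of its components are non-empty and geometrically irreducible.

\begin{lemma}\label{lem:cone}
The classes $e_1,\dots,e_k$ are part of a basis of $P$, and $\omega,e_1,\dots,e_k$ are linearly independent. Moreover $\langle\omega,y\rangle\gg\max_i|y_i|$ for $y\in\Gamma$.
\end{lemma}

\begin{proof}
The map $y\mapsto(\langle e_j,y\rangle)_j$ sends $\Z^n\subset P^\vee$ onto $\Z^k$. The last coordinate of $\omega$ is $2$, and that of each $e_j$ is $0$. Finally, all $\omega_i$ are $1$ or $2$, and $\sum_i\omega_i=2(n-k)\geq6$. If $y\in\Gamma$ has a coordinate $y_l=-a<0$, then all the others are at least $a$, and
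\[
\langle\omega,y\rangle=\sum_{i\neq l}\omega_i(y_i-a)+a\Bigl(\sum_i\omega_i-2\omega_l\Bigr)\gg\max_i|y_i|.
\]
If no coordinate is negative, the bound is clear.
\end{proof}

\begin{example}\label{ex:fano}
For $n=5$ and equal weights, $X$ is the quintic del Pezzo surface. Its lines are the divisors $p_{il}=0$, and two of them meet when their index pairs are disjoint. If $\Delta=\sum\epsilon_\ell\ell$ is any boundary made of lines, then $-(K_X+\Delta)$ has degree $1+\epsilon_\ell-\sum_{\ell'\cdot\ell=1}\epsilon_{\ell'}$ on $\ell$. No three lines meet pairwise, so this is always positive for one line or two intersecting lines. If the boundary contains two disjoint lines, some line meets both. The degree on that line is negative when those two multiplicities are large and the others are $2$.

In general, a class with positive coordinates is ample if it defines the same light sets as the given weights. For $n$ odd and equal weights, $L$ is therefore ample if $k=1$, or if $2k=n-1$ and the $m_j$ are equal. This gives Fano orbifolds in every even dimension.
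\end{example}

\section{Heights and Tamagawa numbers}\label{s:heights}

\subsection{Heights}

We let heights take the value $\infty$ at the points that we do not wish to count. Let $1_1,\dots,1_k$ be the standard basis of $\N^k$. For $\nu\in\N^k$ put $\|\nu\|=\sum_j\nu_j/m_j$.

\begin{definition}
A \emph{cost function} is a map $\varphi:\N^k\to[0,\infty]$ such that $\varphi(0)=0$, $\varphi(m_j1_j)=1$ for all $j$, $\varphi(\nu)\geq1$ for $\nu\neq0$, and $\varphi(\nu)\gg\|\nu\|$. We put
\[
J=\{\nu:\varphi(\nu)=1\},\qquad b=n-k+\sharp J .
\]
\end{definition}

The set $J$ is finite and spans $\R^k$.

\begin{example}\label{ex:cost}
Let $\varphi(\nu)=\|\nu\|$ for the allowed $\nu$, and $\varphi(\nu)=\infty$ for the others.
\begin{itemize}
\item For \emph{Campana points}, each $\nu_j$ is $0$ or at least $m_j$. Then $b=n$.
\item For \emph{Darmon points}, each $\nu_j$ is divisible by $m_j$. Then $b=n$.
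\item For \emph{weak Campana points}, $\nu=0$ or $\|\nu\|\geq1$. For two lines on the quintic del Pezzo surface this gives $b=4+\gcd(m_1,m_2)$.
\end{itemize}
\end{example}

\begin{definition}\label{def:height}
A \emph{height of cost $\varphi$} consists of a set $S$ and, for every place $v$, a continuous function
\[
H_v:\{z\in U(K_v):p_1(z)\cdots p_k(z)\neq0\}\longrightarrow(0,\infty]
\]
with the following properties:
\begin{enumerate}
\item $H_v(\gamma z)=|\chi_L(\gamma)|_vH_v(z)$ for $\gamma\in G(K_v)$, where $w\mapsto|\chi_w|_v$ is extended to $P_\Q$;
\item $1/H_v$ is bounded on every compact subset of $U(K_v)$;
\item if $\p\notin S$, $z\in U(\OO_\p)$ and $\nu=(\ord_\p p_j(z))_j$, then $H_\p(z)=q^{\varphi(\nu)-\|\nu\|}$.
\end{enumerate}
The height of a point of $X^\circ(K)$ represented by $x\in U(K)$ is $H(x)=\prod_vH_v(x)$.
\end{definition}

By the product formula, $H(x)$ does not depend on the representative. The vector $\nu$ in (3) lists the intersection multiplicities with the $D_j$. An adelic metric on $L$ corresponds to finite continuous functions on the spaces $U(K_v)$ that satisfy (1) and equal $1$ on $U(\OO_\p)$ for almost all $\p$.

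\subsection{The Tamagawa number}

As in \cite{Sa}, we obtain measures on $X(K_v)$ as quotients of measures on a torsor. An invariant volume form of $G$ over $\Z$ defines Haar measures $d\gamma_v$, with $\vol G(\OO_\p)=\lambda_\p^n(1-q^{-2})$. The group $G(K_v)$ acts properly on $U(K_v)$ with compact quotient. So there is a continuous, compactly supported $\psi_v\geq0$ on $U(K_v)$ such that $\int\psi_v(\gamma z)\,d\gamma_v=1$ for all $z$.

\begin{definition}
We put
\[
\tau_v=\int_{U(K_v)}\frac{\psi_v(z)\,dz}{H_v(z)\prod_j|p_j(z)|_v^{1-1/m_j}},\qquad \tau=\rho^{\,b}\prod_v\lambda_v^b\tau_v .
\]
\end{definition}

The measure against which $\psi_v$ is integrated is $G(K_v)$-invariant and locally finite. Hence $\tau_v$ is finite and independent of $\psi_v$. It is positive unless $H_v$ is identically infinite. The product converges absolutely, as we show in Lemma~\ref{lem:ideals}.

We give the fibres of $(p_1,\dots,p_k)$ the Leray measure $dz/dp_1\cdots dp_k$. Explicitly, if $z'\neq0$ is one column of a pair of partners, the other runs through a line $z^0+\mu z'$, and the pair contributes $dz'\,d\mu$. Let $\sigma_\p(\nu)$ be the measure of the fibre in $U(\OO_\p)$ above a point whose valuations are $\nu$. Multiplying columns by units shows that it depends only on $\nu$. Taking $\psi_\p$ to be a multiple of the indicator function of $U(\OO_\p)$, we find for $\p\notin S$
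\begin{equation}\label{eq:tau}
\sum_\nu\sigma_\p(\nu)q^{-\varphi(\nu)}=\lambda_\p^{n-k}(1-q^{-2})\,\tau_\p .
\end{equation}

\subsection{The general theorem}

Consider the $b$-dimensional space
\[
E=\Bigl\{(y,u)\in\R^n\times\R^J:\langle e_j,y\rangle=\sum_{\nu\in J}\nu_ju_\nu\text{ for all }j\Bigr\}.
\]
Give it the Haar measure for which $E\cap(P^\vee\times\Z^J)$ has covolume $1$. Put
\[
\ell(y,u)=\langle\omega,y\rangle+\sum_{\nu\in J} u_\nu,\qquad
\alpha=\frac1{(b-1)!}\int_{E\cap(\Gamma\times\R_{\geq0}^J)}e^{-\ell}.
\]
By Lemma~\ref{lem:cone}, and since $J$ contains the $m_j1_j$, we have $0<\alpha<\infty$.

\begin{theorem}\label{thm:main}
For every height $H$ of cost $\varphi$,
\[
\sharp\{x\in X^\circ(K):H(x)\leq B\}=(\alpha\tau+o(1))\,B(\log B)^{b-1}\qquad(B\to\infty).
\]
\end{theorem}

\section{Adelic geometry of numbers}\label{s:gn}

\begin{Notations}
A \emph{box} in $\A^d$ is the product of a compact subset of $K_S^d$ with $(\OO^S)^d$. A vector of $\OO_\p^2$ is \emph{primitive} if it is non-zero modulo $\p$. Fix a compact subset $\mathcal C_S$ of $\prod_{v\in S}(K_v^2\setminus0)$. Let $\mathcal C\subset\A^2$ be the set of $z$ with $z_S\in\mathcal C_S$ that are primitive at all $\p\notin S$.

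For each $z\in\mathcal C$ choose $g_z\in\SL_2(\A)$ with $g_zz=(1,0)$. We may take $g_z$ integral outside $S$ and in a fixed compact set at $S$. Implied constants may depend on the boxes and on $\mathcal C$, but never on a prime $\p\notin S$.
\end{Notations}

\subsection{Upper bounds}

\begin{lemma}\label{lem:line}
Let $\Omega\subset\A$ be a box, $t\in\A^\times$, $a\in\A$ and $\p\notin S$.
\begin{enumerate}
\item The set $(a+tK)\cap\Omega$ has $O(1+|t|^{-1})$ elements. Of these, $O(1+(q|t|)^{-1})$ lie in a given class modulo $\p$.
\item The set $tK\cap\Omega$ has $O((q|t|)^{-1})$ non-zero elements divisible by $\p$, and none unless $q|t|\ll1$.
\item For every neighbourhood $\mathcal V$ of $0$, we have $tK+\mathcal V=\A$ once $|t|$ is small enough.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), up to $K^\times$ and a fixed compact set, $t$ is a positive real scalar at the infinite places and $1$ at the finite places. The first bound and (3) then reduce to the same statements for dilates of a fixed fractional ideal in $K\otimes\R$. For (3) one also uses the density of $K$ in the finite ad\`eles.

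For the second bound, divide the differences of the elements by a uniformizer at $\p$, which replaces $|t|$ by $q|t|$. A non-zero element as in (2) is an id\`ele of norm $|t|$, and its norm is $O(1/q)$. So (2) follows from (1).
\end{proof}

\begin{lemma}\label{lem:plane}
Let $g\in\GL_2(\A)$ and $W=|\det g|^{-1}$. The set $gK^2\cap\mathcal C$ has $O(1+W)$ elements. Of these, $O(1+W/q)$ reduce into a given line modulo $\p\notin S$, and $O(1)$ lie in a given one-dimensional $K$-subspace.
\end{lemma}

\begin{proof}
Pick an element $z$ of the set to be counted. Then $g_zgK^2=K(1,0)+K(u,t)$ with $|t|=W^{-1}$, and $g_z\mathcal C$ lies in a fixed box. In the three cases, the second coordinate is respectively arbitrary in $tK$, divisible by $\p$, or zero. Once it is fixed, the first coordinate lies in a coset of $K$. We conclude by Lemma~\ref{lem:line}(1).
\end{proof}

\subsection{Riemann sums}

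Let $S'\supset S$ be finite. A family of functions on $K_{S'}^d$ is \emph{regular} if it is uniformly bounded, equicontinuous, and supported in one compact set. We extend such a function $f$ to $\A^d$ by the indicator function of $(\OO^{S'})^d$. For $d=2$, we write $f^*$ for its extension by the indicator function of the vectors that are primitive outside $S'$.

\begin{lemma}\label{lem:riemann}
The following estimates hold uniformly for $f$ in a regular family.
\begin{enumerate}
\item If $\Lambda$ is a coset of $t_1K\times\dots\times t_dK$ and $\max|t_i|\to0$, then
\[
|t_1\cdots t_d|\sum_\Lambda f=\int f+o(1).
\]
\item Fix $\eta,A>0$. Let $\Lambda=K(t,0)+K(u,t')$, where $u\in\A$, $|t|\leq B^{-\eta}$ and $B^{-A}\leq|t'|\leq B^{-\eta}$. Then, as $B\to\infty$,
\[
|tt'|\sum_\Lambda f^*=\int f^*+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:line}(3), the lattices in both parts eventually have a fundamental domain inside any given neighbourhood of $0$. In (2), one reduces the second coordinate first. Equicontinuity now gives (1), and also (2) with $f$ in place of $f^*$.

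Take a finite set $S''\supset S'$ and impose primitivity only at the primes of $S''\setminus S'$. This gives a regular family on $K_{S''}^2$, to which the previous paragraph applies. It changes the integral by $O(\sum_{\p\notin S''}q^{-2})$. The sum changes only at points of $\Lambda$ that are divisible by some $\p\notin S''$. We separate those with second coordinate zero. By Lemma~\ref{lem:line}, the number of these points in the support is
\[
\ll\frac1{|t|}+\sum_{\substack{\p\notin S''\\ q\ll1/|t'|}}\frac1{q|t'|}\Bigl(1+\frac1{q|t|}\Bigr)
\ll\frac1{|tt'|}\Bigl(B^{-\eta}\log B+\sum_{\p\notin S''}q^{-2}\Bigr).
\]
We let $B\to\infty$ and then enlarge $S''$.
\end{proof}

\section{Matrices with prescribed minors}\label{s:minors}

\subsection{The averaged counting function}

Let $Z\subset M$ be defined by $p_1=\dots=p_k=1$, and let $Z^\circ\subset Z$ be the locus where no $p_{il}$ vanishes.

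\begin{Notations}
For $\gamma=(g,t)\in G(\A)$ put
\[
Y_i=|t_i|^{-1}|\det g|^{-1/2},\qquad y_i=\log Y_i,\qquad\delta_j=\chi_{e_j}(\gamma).
\]
Then $Y^w:=\prod_iY_i^{w_i}$ equals $|\chi_w(\gamma)|^{-1}$, and $p_j=\delta_j$ on $\gamma Z(K)$. When the $\delta_j$ are integral outside $S$, they define a tuple $\dd=(\dd_1,\dots,\dd_k)$ of ideals prime to $S$. We write $\p\mid\dd$ if $\p$ divides some $\dd_j$.
\end{Notations}

Fix a continuous, compactly supported function $\Phi\geq0$ on $U(K_S)$. Let $F$ be the function on $M(\A)$ given by the product of $\Phi$ with the indicator function of $U(\OO^S)$. We study
\[
I(\gamma,\Phi)=\int_{[\SL_2]}\sum_{x\in Z^\circ(K)}F(\gamma hx)\,dh .
\]
This vanishes unless the $\delta_j$ are integral outside $S$, which we now assume. Replacing $\gamma$ by $\gamma h$ changes neither the $Y_i$ nor the $\delta_j$. The expected value of $I(\gamma,\Phi)$ is $Y^\omega\Int(\Phi,\delta_S)\Ser(\dd)$, where $\Int(\Phi,\delta_S)$ is the integral of $\Phi$ over the fibre above $\delta_S$, and
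\[
\Ser(\dd)=\prod_{\p\notin S}\sigma_\p(\ord_\p\dd).
\]

Order the indices by increasing $Y_i$, breaking ties arbitrarily. Denote this order by $\prec$ and its first element by $i_0$. An index $i$ is \emph{bound} if it has a partner $i'\prec i$, and \emph{free} otherwise. Put
\[
W_i=Y_i^2\quad(i\text{ free}),\qquad W_i=Y_i/Y_{i'}\quad(i\text{ bound}).
\]
Then $i_0$ is free and $\prod_iW_i=Y^\omega$.

Choose $\mathcal C_S$ to contain every column of every matrix in the support of $\Phi$. Let $\mathcal R(\gamma)$ be the set of $z\in\gamma Z(K)$ whose free columns lie in $\mathcal C$ and whose bound columns lie in $\mathcal C_S\times(\OO^S)^2$. Let $r(\gamma)=\sharp(t_{i_0}gK^2\cap\mathcal C)$ be the number of choices for the first column. By (F2),
\begin{equation}\label{eq:siegel}
\int_{[\SL_2]}r(\gamma h)\,dh=W_{i_0}\vol(\mathcal C).
\end{equation}
This identity holds even when $W_{i_0}$ is very small.

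\subsection{A uniform upper bound}

\begin{lemma}\label{lem:step}
Suppose that $W_i\gg1$, and fix the columns of $z\in\mathcal R(\gamma)$ that precede $z_i$. There are $O(W_i)$ choices for $z_i$. Moreover, let $l\prec i$ and $\p\notin S$.
\begin{enumerate}
\item There are $O(1)$ choices with $p_{li}(z)=0$, unless $i$ is bound and $\det(z_l,z_{i'})=0$.
\item If $z_l\not\equiv0\bmod\p$, there are $O(1+W_i/q)$ choices with $\p\mid p_{li}(z)$, unless $i$ is bound and $\p\mid\det(z_l,z_{i'})$.
\item There are $O(1+W_i/q)$ choices with $z_i\equiv0\bmod\p$, and none unless $\p\mid\dd$.
\end{enumerate}
\end{lemma}

\begin{proof}
For free $i$, apply Lemma~\ref{lem:plane} to $t_ig$. For bound $i$ in the $j$-th pair, we have
\begin{equation}\label{eq:progression}
g_{z_{i'}}z_i=(\mu_i,\pm\delta_j),
\end{equation}
where $\mu_i$ lies in a fixed box and in a coset of $(t_i/t_{i'})K$, and $|t_i/t_{i'}|=W_i^{-1}$. The condition in (1) determines $\mu_i$. Those in (2) and (3) determine it modulo $\p$, and (3) also forces $\p\mid\dd_j$. We conclude by Lemma~\ref{lem:line}(1).
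\end{proof}

\begin{prop}\label{prop:upper}
We have $I(\gamma,\Phi)\ll Y^\omega$ for all $\gamma$. Moreover $I(\gamma,\Phi)=0$ unless $y$ lies within a bounded distance of $\Gamma$.
\end{prop}

\begin{proof}
Suppose that $F(z)\neq0$ for some $z\in\gamma hZ^\circ(K)$. Then $p_{il}(z)$ is an id\`ele of norm $(Y_iY_l)^{-1}$ lying in a fixed box. So $Y_iY_l\gg1$ for all $i\neq l$, which is the second assertion. It follows that $W_i\gg1$ for $i\neq i_0$. Every such $z$ lies in $\mathcal R(\gamma h)$, and Lemma~\ref{lem:step} gives
\[
\sharp\mathcal R(\gamma h)\ll r(\gamma h)\prod_{i\neq i_0}W_i .
\]
We integrate using \eqref{eq:siegel}.
\end{proof}

\subsection{Removal of the large primes}

Put $T=\log B$ and fix $\eta,A>0$. We call $\gamma$ \emph{generic} if
\begin{equation}\label{eq:generic}
|y_i|\leq AT,\qquad y_i+y_l\geq\eta T,\qquad|y_i-y_l|\geq\eta T\qquad\text{for all }i\neq l.
\end{equation}
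Then $W_i\geq B^\eta$ for $i\neq i_0$. For a finite set $S'\supset S$ put
\[
\varepsilon(S',\dd)=\sum_{\p\notin S'}q^{-2}+\sum_{\p\notin S',\ \p\mid\dd}q^{-1}.
\]
The next lemma is a form of Ekedahl's sieve \cite{Ek} that is uniform in $\dd$.

\begin{lemma}\label{lem:sieve}
Let $\gamma$ be generic. The number of $z\in\mathcal R(\gamma)$ that have a vanishing minor, or that lie outside $U(\OO_\p)$ for some $\p\notin S'$, is
\[
\ll\bigl(\varepsilon(S',\dd)+TB^{-\eta}\bigr)\,r(\gamma)\prod_{i\neq i_0}W_i .
\]
The implied constant does not depend on $S'$.
\end{lemma}

\begin{proof}
We state all bounds as proportions of $r(\gamma)\prod_{i\neq i_0}W_i$. If a minor vanishes, take the first $i$ for which $p_{li}(z)=0$ with some $l\prec i$. The indices $l$ and $i$ are not partners, so by minimality Lemma~\ref{lem:step}(1) applies. These matrices contribute $O(B^{-\eta})$, and we discard them. Each remaining minor is an id\`ele of norm at least $B^{-2A}$ in a fixed box. It therefore has $O(T)$ prime divisors outside $S$. This applies in particular to the $\dd_j$.

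Suppose that $z\notin U(\OO_\p)$, and reduce modulo $\p$. By \eqref{eq:unstable}, there is a first index $i$ such that the columns up to $z_i$ include a zero column or three proportional columns. If $z_i\equiv0$, then $\p\mid\dd$ and Lemma~\ref{lem:step}(3) applies.

Otherwise there are $a\prec l\prec i$ such that $z_a,z_l,z_i$ span the same line modulo $\p$, and no other column preceding $z_i$ lies on this line. Lemma~\ref{lem:step}(2) then applies to the choice of $z_l$, unless $a$ and $l$ are partners. It applies to the choice of $z_i$, unless the partner of $i$ is $a$ or $l$. Since the pairs are disjoint, it applies at least once. If $\p\nmid\dd$, partners are not proportional modulo $\p$, and it applies twice.

Each application saves a factor $q^{-1}+B^{-\eta}$. So the primes dividing $\dd$ contribute $O(\varepsilon(S',\dd)+TB^{-\eta})$. The other primes with $q\leq B^\eta$ contribute $O(\sum_{\p\notin S'}q^{-2})$. For the remaining primes, fix the columns preceding $z_i$. As $\p$ divides $p_{al}(z)$, there are $O(T)$ possibilities for $\p$. For each of them, the choice of $z_i$ saves $O(B^{-\eta})$.
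\end{proof}

The same case distinction estimates the local densities. In a fibre over $\OO_\p$, the integral matrices whose free columns are primitive have measure $\sigma_\p^*=(1-q^{-2})^{n-k}$. Modulo $\p$, their free columns and the parameters $\mu_i$ are independent and uniformly distributed. So each application above has probability $O(1/q)$, and
\begin{equation}\label{eq:density}
0\leq\sigma_\p^*-\sigma_\p(0)\ll q^{-2},\qquad0\leq\sigma_\p^*-\sigma_\p(\nu)\ll q^{-1}\quad\text{for all }\nu .
\end{equation}

\subsection{The asymptotic formula}

\begin{prop}\label{prop:key}
Let $S'\supset S$ be finite. Uniformly for generic $\gamma$, as $B\to\infty$,
\[
Y^{-\omega}I(\gamma,\Phi)=\Int(\Phi,\delta_S)\,\Ser(\dd)+O(\varepsilon(S',\dd))+o(1).
\]
The term $o(1)$ may depend on $S'$, but the implied constant does not.
\end{prop}

\begin{proof}
Define $F'$ in the same way as $F$, except at the primes $\p\notin S'$. There we require only that the matrix be integral and that its free columns be primitive. By Lemma~\ref{lem:sieve} and \eqref{eq:siegel}, we may replace $F$ by $F'$ and $Z^\circ$ by $Z$. The function $\Int(\Phi,\cdot)$ is bounded. So by \eqref{eq:density}, the integral of $F'$ over the adelic fibre above $\delta$ is $\Int(\Phi,\delta_S)\Ser(\dd)+O(\varepsilon(S',\dd))$. It remains to show that
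\begin{equation}\label{eq:goal}
Y^{-\omega}\int_{[\SL_2]}\sum_{x\in Z(K)}F'(\gamma hx)\,dh=\int_{p=\delta}F'+o(1).
\end{equation}
We replace sums by integrals in three steps.

\emph{The bound columns.} Fix the free columns. The bound columns are parametrized by the $\mu_i$ of \eqref{eq:progression}. As a function of these, $F'$ belongs to a regular family, since the matrices $g_{z_{i'}}$ are bounded at $S'$ and integral elsewhere. We have $|t_i/t_{i'}|\leq B^{-\eta}$. By Lemma~\ref{lem:riemann}(1), the sum over the bound columns is
\[
(f+o(1))\prod_{i\text{ bound}}W_i,
\]
where $f$ is the integral over the $\mu_i$. It is a continuous, compactly supported function of the $S'$-components of the free columns and of $\delta$. So $f$ and its partial integrals form regular families in each free column.

\emph{The free columns other than the first.} Fix $z=z_{i_0}\in\mathcal C$. The matrix $g_z$ carries the lattice of the first column to $K(1,0)+K(u_0,t_0)$, with $|t_0|=Y_{i_0}^{-2}$. The lattice of the $i$-th column is $t_i/t_{i_0}$ times that of the first. It is therefore carried to $K(t,0)+K(u,t')$, with
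\[
|t|=Y_{i_0}/Y_i\leq B^{-\eta},\qquad B^{-2A}\leq|t'|=(Y_{i_0}Y_i)^{-1}\leq B^{-\eta}.
\]
Composition with $g_z^{-1}$ preserves regularity and integrals. So Lemma~\ref{lem:riemann}(2) replaces the sum over $z_i$ by $W_i$ times the integral, with error $o(W_i)$. We apply it to each free $i\neq i_0$ in turn. By Lemma~\ref{lem:step}, the errors in the first two steps total $o\bigl(r(\gamma h)\prod_{i\neq i_0}W_i\bigr)$.

\emph{The first column.} By (F2), the average over $h$ of the remaining sum is exactly $W_{i_0}$ times the integral. By \eqref{eq:siegel}, the errors average to $o(Y^\omega)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Distribution of the points of bounded height}\label{s:sum}

\subsection{The sum over the boundary ideals}

For a tuple $\dd$ of ideals prime to $S$, put $\theta(\dd)=\prod_\p q^{\varphi(\ord_\p\dd)}$. Tuples with $\theta(\dd)=\infty$ are omitted from all sums.

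\begin{lemma}\label{lem:ideals}
Let $\beta$ be the function $\Ser$ or the constant $1$. There is a constant $C_\beta$ such that, for every continuous, compactly supported $f$ on $\R^{1+k}$,
\[
\lim_{T\to\infty}\frac1{T^{\sharp J}}\sum_\dd\frac{\beta(\dd)}{\theta(\dd)}\,
f\Bigl(\frac{\log\theta(\dd)}T,\Bigl(\frac{\log N\dd_j}T\Bigr)_j\Bigr)
=C_\beta\int_{\R_{\geq0}^J}f\Bigl(\sum_\nu u_\nu,\sum_\nu u_\nu\nu\Bigr)du .
\]
Moreover,
\begin{equation}\label{eq:CS}
C_\Ser=(\rho\lambda_S)^{\sharp J}\prod_{\p\notin S}\lambda_\p^b(1-q^{-2})\tau_\p,
\end{equation}
and this product converges absolutely.
\end{lemma}

\begin{proof}
Both sides integrate $f$ against positive measures on $\R_{\geq0}^{1+k}$. By the continuity theorem for Laplace transforms, it suffices to prove the limit for $f(\xi_0,\xi)=e^{-s_0\xi_0-\langle s,\xi\rangle}$, with $s_0,\dots,s_k>0$. For $\beta=\Ser$ the sum is then
\[
\prod_{\p\notin S}\sum_\nu\sigma_\p(\nu)\,q^{-\varphi(\nu)-(s_0\varphi(\nu)+\langle s,\nu\rangle)/T}.
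\]
Only finitely many $\nu$ have $\varphi(\nu)\leq2$, and $\varphi$ grows at least linearly. So by \eqref{eq:density}, there is $\kappa>0$ such that each factor is
\[
1+\sum_{\nu\in J}q^{-1-(s_0+\langle s,\nu\rangle)/T}+O(q^{-1-\kappa}),
\]
uniformly in $T$. The sum is therefore $\prod_{\nu\in J}\zeta_K(1+(s_0+\langle s,\nu\rangle)/T)$ times a product that converges absolutely and uniformly. After division by $T^{\sharp J}$ it tends to $C_\Ser\prod_{\nu\in J}(s_0+\langle s,\nu\rangle)^{-1}$, as required, and \eqref{eq:tau} gives the value \eqref{eq:CS}. The case $\beta=1$ is the same, with $\sigma_\p$ replaced by $1$.
\end{proof}

Since $\sum_{\nu\neq0}q^{-\varphi(\nu)}\ll q^{-1}$, the case $\beta=1$ gives
\begin{equation}\label{eq:averages}
\sum_{\theta(\dd)\ll B}\frac1{\theta(\dd)}\ll T^{\sharp J},\qquad
\sum_{\theta(\dd)\ll B}\frac{\varepsilon(S',\dd)}{\theta(\dd)}\ll T^{\sharp J}\sum_{\p\notin S'}q^{-2}.
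\end{equation}

\subsection{Unfolding}

Let $f\geq0$ be continuous and compactly supported on $[0,\infty)$, and set $f(\infty)=0$. We shall estimate
\[
N_f(B)=\sum_{x\in X^\circ(K)}f(H(x)/B).
\]

Give $G(\A)$ the measure $d\gamma=\rho^{-n}\prod_v\lambda_v^{-n}d\gamma_v$. Let $\psi=\prod_{v\in S}\psi_v$, and let $\Psi$ be its product with the indicator function of $U(\OO^S)$. For every $x\in U(K)$,
\[
\int_{G(\A)}\Psi(\gamma x)\,d\gamma=V:=(\rho\lambda_S)^{-n}\prod_{\p\notin S}(1-q^{-2}).
\]
Let $G_0\subset G$ be the common kernel of the $\chi_{e_j}$. Every point of $X^\circ(K)$ has a representative in $Z^\circ(K)$, and these representatives form one free orbit of $G_0(K)$. Hence
\begin{equation}\label{eq:unfold}
N_f(B)=\frac1V\int_{G(\A)/G_0(K)}\sum_{x\in Z^\circ(K)}\Psi(\gamma x)f(H(x)/B)\,d\gamma .
\end{equation}

Define $\Theta:U(K_S)\to(0,\infty]$ by
\[
\Theta(z)=\prod_{v\in S}H_v(z_v)\prod_j|p_j(z)|_S^{-1/m_j},
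\]
with $\Theta(z)=\infty$ if some $|p_j(z)|_S$ vanishes. This function is continuous by Definition~\ref{def:height}(2). Suppose that $z=\gamma x$ contributes to \eqref{eq:unfold}. Since $Y^{e_j}=N\dd_j/|\delta_j|_S$, Definition~\ref{def:height} gives
\[
H(x)=Y^L\prod_vH_v(z_v)=Y^\omega\,\theta(\dd)\,\Theta(z_S).
\]
Define $s\in\R$ by $Y^\omega\theta(\dd)=Be^{-s}$, and put $\Phi_s=\psi\cdot f(e^{-s}\Theta)$. The integral of the sum in \eqref{eq:unfold} along $\gamma[\SL_2]$ is then $I(\gamma,\Phi_s)$.

Complete $e_1,\dots,e_k$ to a basis of $P$. The corresponding characters give
\[
G(\A)/\SL_2(\A)G_0(K)\simeq(\A^\times)^k\times(\A^\times/K^\times)^{n-k},
\]
and $d\gamma$ is the product of $dh$ with $n$ copies of $d^\times t$. The first $k$ coordinates are the $\delta_j$. Integrating over them means summing over $\dd$, averaging over the units outside $S$, and integrating $\delta_S$ against $(\rho\lambda_S)^{-k}d^*\delta$, where $d^*\delta=\prod_jd\delta_{j,S}/|\delta_j|_S$.

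Let $dy$ be the measure on $\R^n$ for which $P^\vee$ has covolume $1$. For $\xi\in\R^{1+k}$ put
\[
\Pi(\xi)=\{y\in\R^n:\langle\omega,y\rangle=\xi_0,\ \langle e_j,y\rangle=\xi_j\text{ for all }j\}.
\]
This affine space has dimension $n-k-1$, and we give it the measure $dy/d\xi$. By (F1), for fixed $\delta$ the measure on the last $n-k$ coordinates pushes forward to $dy/d\xi_1\cdots d\xi_k$. We replace the variable $\xi_0$ by $s$ and obtain
\begin{equation}\label{eq:exact}
N_f(B)=\frac B{V(\rho\lambda_S)^k}\iint e^{-s}\,\Sigma(s,\delta_S)\,ds\,d^*\delta,\qquad
\Sigma(s,\delta_S)=\sum_\dd\frac1{\theta(\dd)}\int_{\Pi(\xi(\dd))}\bar I .
\end{equation}
Here
\[
\xi_0(\dd)=T-s-\log\theta(\dd),\qquad\xi_j(\dd)=\log N\dd_j-\log|\delta_j|_S,
\]
and $\bar I$ is the mean of $Y^{-\omega}I(\gamma,\Phi_s)$ over the compact set of classes $\gamma$ with the given $\dd$, $\delta_S$ and $y$.

\subsection{Passage to the limit}

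\begin{lemma}\label{lem:dominate}
For $B\geq2$, the functions $T^{1-b}e^{-s}\Sigma(s,\delta_S)$ are dominated by one function that is integrable for $ds\,d^*\delta$.
\end{lemma}

\begin{proof}
We have $\Phi_s\ll\psi$, so Proposition~\ref{prop:upper} holds uniformly in $s$. In particular $\bar I\ll1$. Suppose that $\bar I\neq0$. Then $\delta_S$ lies in a fixed compact subset of $K_S^k$, and Definition~\ref{def:height}(2) gives
\begin{equation}\label{eq:support}
e^{-s}\ll\prod_j|\delta_j|_S^{1/m_j}\ll1 .
\end{equation}
Thus $Y^\omega\theta(\dd)\ll B$. As $y$ is within a bounded distance of $\Gamma$, Lemma~\ref{lem:cone} gives $\max|y_i|\ll T$ and $\theta(\dd)\ll B$. Each integral over $\Pi(\xi(\dd))$ is therefore $O(T^{n-k-1})$, and $\Sigma\ll T^{b-1}$ by \eqref{eq:averages}. Finally, integrating $e^{-s}$ over the range \eqref{eq:support} gives $O(\prod_j|\delta_j|_S^{1/m_j})$, which is locally integrable on $K_S^k$ against $d^*\delta$.
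\end{proof}

\begin{lemma}\label{lem:limit}
For fixed $s$ and $\delta_S$, we have
\[
\lim_{B\to\infty}T^{1-b}\,\Sigma(s,\delta_S)=\alpha\,C_\Ser\,\Int(\Phi_s,\delta_S).
\]
\end{lemma}

\begin{proof}
For $\beta\in\{1,\Ser\}$ define a measure $\mu_{\beta,T}$ on $\R^n$ by
\[
\int\phi\,d\mu_{\beta,T}=T^{1-b}\sum_\dd\frac{\beta(\dd)}{\theta(\dd)}\int_{\Pi(\xi(\dd))}\phi(y/T).
\]
If $\phi$ is continuous with compact support, the inner integral is $T^{n-k-1}$ times a continuous, compactly supported function of $\xi(\dd)/T$. By Lemma~\ref{lem:ideals}, $\mu_{\beta,T}$ converges vaguely to $C_\beta\mu$, where
\[
\int\phi\,d\mu=\int_{\R_{\geq0}^J}\Bigl(\int_{\Pi(1-\sum u_\nu,\ \sum u_\nu\nu)}\phi\Bigr)du .
\]
The lattice of $E$ maps onto $\Z^J$, by Lemma~\ref{lem:cone}. So $\mu$ is the image in $\R^n$ of the Leray measure on $\{(y,u)\in E:u\geq0,\ \ell=1\}$. By homogeneity, $\mu(\Gamma)=\alpha$. Since $E\to\R^n$ is surjective, $\mu$ vanishes on every hyperplane through the origin.

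By the previous proof, $\bar I$ is supported where $y/T$ is bounded and within $O(1/T)$ of $\Gamma$. Choose $A$ so that the open cube $\max|y_i|<A$ contains these points $y/T$, as well as $\Gamma\cap\{\langle\omega,y\rangle\leq1\}$. Fix $\eta>0$. For large $T$, a point of the support that fails \eqref{eq:generic} has $y/T$ within $O(\eta)$ of a hyperplane $y_i=\pm y_l$. Since $\bar I\ll1$ and $\mu_{1,T}\to C_1\mu$, the upper limit of the contribution of these points tends to $0$ with $\eta$.

At the other points we apply Proposition~\ref{prop:key}. Its main term contributes $\Int(\Phi_s,\delta_S)$ times the $\mu_{\Ser,T}$-measure of the region \eqref{eq:generic} rescaled by $1/T$. By \eqref{eq:averages}, its error terms contribute $O(\sum_{\p\notin S'}q^{-2})+o(1)$. We let $B\to\infty$, then enlarge $S'$, and finally let $\eta\to0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
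Lemmas~\ref{lem:dominate} and~\ref{lem:limit} allow us to pass to the limit in \eqref{eq:exact}. Since $\int_\R e^{-s}f(e^{-s}\Theta)\,ds=\Theta^{-1}\int_0^\infty f$, we have
\[
\iint e^{-s}\Int(\Phi_s,\delta_S)\,ds\,d^*\delta
=\int_0^\infty f\cdot\int_{U(K_S)}\frac{\psi(z)\,dz}{\Theta(z)\prod_j|p_j(z)|_S}
=\int_0^\infty f\cdot\prod_{v\in S}\tau_v .
\]
By \eqref{eq:CS} and the definition of $V$,
\[
\frac{C_\Ser}{V(\rho\lambda_S)^k}\prod_{v\in S}\tau_v=\rho^{\,b}\prod_v\lambda_v^b\tau_v=\tau .
\]
Hence $N_f(B)/(BT^{b-1})$ tends to $\alpha\tau\int_0^\infty f$. It remains to approximate the indicator function of $[0,1]$ from above and below by such functions $f$.
\end{proof}

We note that $\tau_\p>0$ for every $\p\notin S$, provided $\varphi$ is finite on $\prod_j\{0,m_j\}$. To see this, take the longest light initial segment of the indices, the next index, and the remaining indices. These three sets are light. Placing them at $0$, $1$ and $\infty$ gives a point of $U$ modulo $\p$. By smoothness of $(p_1,\dots,p_k)$, it has a lift with every $\nu_j$ in $\{0,m_j\}$.

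\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Take the Campana cost of Example~\ref{ex:cost}. Choose $S$ to contain the places where no condition is imposed, and those where the given model or metric differs from the standard one. For $v\in S$, let $H_v$ be the function defined by the metric, changed to $\infty$ where the local Campana condition fails. It is continuous, because intersection multiplicities are locally constant away from the boundary. Theorem~\ref{thm:main} applies, with $b=n$.

Here $J=\{m_j1_j\}$. So $E$ is identified with $\R^n$, its lattice has index $\prod m_j$ in $P^\vee$, and $\ell=\langle L,\cdot\rangle$. Therefore
\[
c=\frac{\tau}{(n-1)!}\,\prod_j\frac1{m_j}\int_\Gamma e^{-\langle L,y\rangle}\,dy .
\]
The number $\tau$ is the volume of the adelic Campana points for the Tamagawa measure of the pair defined by the metric on $L$. Since Galois acts trivially on $\Pic X$, the cohomological factor is $1$, and $c$ is the constant of \cite{PSTV}.

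If local Campana points exist away from the boundary, every $\tau_v$ is positive. To approximate finitely many of them, add their places to $S$. At each of these places, multiply $1/H_v$ by a non-negative continuous function on $X(K_v)$ that is positive at the given point and supported near it. The new constant is still positive, so the required global points exist. Theorem~\ref{thm:A} is the case $n=5$, by Example~\ref{ex:fano}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The stack $\mathcal X$ is isomorphic to $X$ above $X^\circ$, and $\omega_{\mathcal X}^{-1}$ is the pull-back of $L$. The intersections of the $D_j$ are non-empty and irreducible, so the sectors are indexed by $\prod_j\Z/m_j\Z$. A local point with multiplicities $\nu$ has as its residue the class $\bar\nu$ of $\nu$, and the age of $\bar\nu$ is the sum of the fractional parts of the $\nu_j/m_j$. The height of \cite{DY1} is thus a height of cost
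\[
\varphi(\nu)=\|\nu\|+c(\bar\nu)=\sum_j\lfloor\nu_j/m_j\rfloor+(\age+c)(\bar\nu).
\]
Its bounded continuous factors at the exceptional places are absorbed into the $H_v$ with $v\in S$. As $c$ is adequate, $\varphi$ is a cost function. The set $J$ consists of the $k$ vectors $m_j1_j$ and of one vector for each twisted sector with $\age+c=1$. Hence $b=n+j_c$. All the $H_v$ are finite, so $C=\alpha\tau$ is positive.
\end{proof}

\begin{thebibliography}{CLTT}

\bibitem[BD1]{BD1} C. Bernert and U. Derenthal, \emph{Points of bounded height on quintic del Pezzo surfaces over number fields}, arXiv:2405.20293.

\bibitem[BD2]{BD2} C. Bernert and U. Derenthal, \emph{Integral points of bounded height on quintic del Pezzo surfaces over number fields}, arXiv:2505.10077.

\bibitem[BDW]{BDW} C. Bernert, U. Derenthal and F. Wilsch, \emph{Equidistribution and the torsor method}, arXiv:2607.14866.

\bibitem[Bh]{Bh} M. Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. \textbf{162} (2005), 1031--1063.

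\bibitem[Bo]{Bo} N. Bongiorno, \emph{Multi-height distribution of rational points of split toric stacks}, arXiv preprint, 2025.

\bibitem[dlB]{dlB} R. de la Bret\`eche, \emph{Nombre de points de hauteur born\'ee sur les surfaces de del Pezzo de degr\'e 5}, Duke Math. J. \textbf{113} (2002), 421--464.

\bibitem[Br]{Br} T. Browning, \emph{Revisiting the Manin--Peyre conjecture for the split del Pezzo surface of degree 5}, New York J. Math. \textbf{28} (2022).

\bibitem[BY]{BY} T. Browning and S. Yamagishi, \emph{Arithmetic of higher-dimensional orbifolds and a mixed Waring problem}, Math. Z. \textbf{299} (2021), 1071--1101.

\bibitem[CLTT]{CLTT} D. Chow, D. Loughran, R. Takloo-Bighash and S. Tanimoto, \emph{Campana points on wonderful compactifications}, arXiv:2403.14433.

\bibitem[DY1]{DY1} R. Darda and T. Yasuda, \emph{The Batyrev--Manin conjecture for DM stacks}, J. Eur. Math. Soc. (2024); arXiv:2207.03645.

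\bibitem[DY2]{DY2} R. Darda and T. Yasuda, \emph{The Manin conjecture for toric stacks}, arXiv:2311.02012.

\bibitem[Ek]{Ek} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem[FMT]{FMT} J. Franke, Yu. Manin and Yu. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989), 421--435.

\bibitem[Ha]{Ha} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[Mo1]{Mo1} B. Moerman, \emph{Manin's conjecture for $\mathcal M$-points}, arXiv:2512.07654.

\bibitem[Mo2]{Mo2} B. Moerman, \emph{$\mathcal M$-points of bounded height on toric varieties}, arXiv:2512.16746.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Pe1]{Pe1} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

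\bibitem[Pe2]{Pe2} E. Peyre, \emph{Beyond heights: slopes and distribution of rational points}, in Arakelov Geometry and Diophantine Applications, Springer, 2021, 215--279.

\bibitem[PS]{PS} M. Pieropan and D. Schindler, \emph{Hyperbola method on toric varieties}, J. \'Ec. polytech. Math. \textbf{11} (2024), 107--157.

\bibitem[PSTV]{PSTV} M. Pieropan, A. Smeets, S. Tanimoto and A. V\'arilly-Alvarado, \emph{Campana points of bounded height on vector group compactifications}, Proc. Lond. Math. Soc. \textbf{123} (2021), 57--101.

\bibitem[Sa]{Sa} P. Salberger, \emph{Tamagawa measures on universal torsors and points of bounded height on Fano varieties}, Ast\'erisque \textbf{251} (1998), 91--258.

\bibitem[SS]{SS} A. Shute and S. Streeter, \emph{Semi-integral points of bounded height on toric varieties}, arXiv:2410.02039.

\bibitem[VV]{VV} K. Van Valckenborgh, \emph{Squareful numbers in hyperplanes}, Algebra Number Theory \textbf{6} (2012), 1019--1041.

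\bibitem[We]{We} A. Weil, \emph{Adeles and algebraic groups}, Progr. Math. 23, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
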